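\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\WD}{WD}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\MakeUppercase{Space-filling curves with optimal locality in high dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Space-filling curves are used to order multidimensional data so that items with nearby ranks are close in space. The standard measure of this property is the dilation $\sup\|f(a)-f(b)\|^d/|a-b|$ of a curve $f$ from $[0,1]$ onto $[0,1]^d$. For large $d$, the known upper and lower bounds on the smallest dilation differ by a factor exponential in $d$. We close this gap in the three usual norms: the optimum is $\Theta(d^{d})$ in $L_1$, $\Theta(d^{d/2})$ in $L_2$, and $(1+o(1))2^d$ in $L_\infty$. The first two results rest on a new space-filling curve without overlap, all of whose sections are nearly round. Each section lies in a ball of at most $\exp(O(d^{1/3}\log^3 d))$ times its volume, whereas every curve based on a subdivision into boxes loses a factor exponential in $d$. The exponent $1/3$ cannot be improved.
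\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Space-filling curves and locality}

A \emph{space-filling curve} is a continuous map $f$ from a compact interval to $\R^d$ whose image has an interior point. Its \emph{sections} are the sets $f([a,b])$. It is \emph{volume-parametrized} if $\vol f([a,b])=b-a$ for all $a<b$, so that consecutive sections overlap in measure zero. An index structure can sort its data along such a curve and cut the sorted list into blocks. Each block then lies in one section, and queries are fast if sections are compact.

Bos and Haverkort~\cite{BH} measured compactness by bounding boxes. In every dimension they found a Hilbert curve whose sections fill at least a quarter of their bounding boxes. They also asked whether better boxes are possible for curves that do not follow a cubic grid. Here we leave the grid in order to optimize two other classical measures, the diameter and the bounding ball, which are the relevant ones for distance queries.

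The \emph{$L_p$-dilation} of $f$ is $\sup_{a<b}\|f(a)-f(b)\|_p^d/(b-a)$. This is the $d$-th power of its H\"older constant for the exponent $1/d$. Let $\WD_p(d)$ be the infimum of the $L_p$-dilation over all curves from $[0,1]$ onto $[0,1]^d$. The measure goes back to Gotsman and Lindenbaum~\cite{GL}, whose estimate for Hilbert curves gives the upper bounds in
\[
d^{d/2}\le \WD_2(d)\le 2^d(d+3)^{d/2},\qquad 2^d-1\le \WD_\infty(d)\le 4^d .
\]
The lower bounds come from the corners of the cube. Later work has concentrated on $d\le4$: see Niedermeier, Reinhardt and Sanders~\cite{NRS}, Haverkort and Van Walderveen~\cite{HW}, Haverkort~\cite{H}, who also considers bounding balls, and Malykhin and Shchepin~\cite{MS}. The best curves listed in~\cite{MS} have H\"older constants of about $1.41$, $1.48$ and $1.40$ times the diameter of the cube, for $d=2,3,4$. Badger and Palmer~\cite{BP} have recently discussed best H\"older constants for space-filling surfaces. We are not aware of earlier bounds on $\WD_p(d)$ that agree up to a subexponential factor.

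\subsection{Our results}

We show that the corner bounds give the right order of magnitude.

\begin{theorem}\label{thm:cube}
There is an absolute constant $C$ such that, for all $d\ge2$:
\begin{enumerate}
\item[(a)] $d^{d/p}\le \WD_p(d)\le C\,d^{d/p}$ for $1\le p\le 2$;
\item[(b)] $2^d-1\le \WD_\infty(d)\le 2^d+C\cdot1.9^d$.
\end{enumerate}
\end{theorem}

So the best Euclidean H\"older constant is $1+O(1/d)$ times the diameter of the cube. Part (a) is derived from the following theorem, which takes up most of the paper.

\begin{theorem}\label{thm:round}
For each $d\ge2$ there is a volume-parametrized space-filling curve in $\R^d$ such that every section $S$ lies in a Euclidean ball of volume at most $\exp(Cd^{1/3}\ln^3d)\cdot\vol S$. Here $C$ is an absolute constant.
\end{theorem}

At every place and every scale, the radius of a section of this curve is thus within a factor $1+o(1)$ of the least radius that any set of its volume can have. It will also follow that every centrally symmetric convex body is filled by a curve whose H\"older constant is $1+o(1)$ times the diameter of the body (Corollary~\ref{cor:ball}). The exponent $1/3$ is optimal, even if one asks only for small diameters and permits overlap.

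\begin{theorem}\label{thm:lower}
Let $f:[0,1]\to\R^d$ have an image of volume $V>0$. Suppose that each section $f([a,b])$ has at most the diameter of a ball of volume $\beta V(b-a)$. Then $\beta\ge\exp(cd^{1/3})$ for all large $d$, where $c>0$ is an absolute constant.
\end{theorem}

These results concern large $d$, and we do not claim that the curves are practical. The curves of Theorem~\ref{thm:cube} have exactly the cube as their image, but they are not volume-parametrized. The curve of Theorem~\ref{thm:round} is volume-parametrized, but its image is not a cube, and for large $d$ it could not be one.

Section~\ref{sec:trees} introduces well-centred trees of balls, which take the place of the usual subdivision into subcubes. Section~\ref{sec:construction} constructs such a tree in which consecutive balls nearly coincide, and Section~\ref{sec:curve} turns it into a curve. Section~\ref{sec:cube} treats the cube. Section~\ref{sec:evaluation} contains the proof of Theorem~\ref{thm:lower} and some open questions.

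Several ingredients are borrowed. Gaussian trees are standard in successive refinement for source coding~\cite{EC}. The exponent $1/3$ is familiar from branching processes with a barrier~\cite{Kesten,FZ}. Our steering rule combines the hyperbolic cosine potential of balancing games~\cite{Spencer} with steps in restricted subspaces, as used in discrepancy theory~\cite{LM}. The main difficulty lies in making one continuous, overlap-free curve whose losses do not accumulate over infinitely many scales.

\subsection{Nomenclature and notation}\label{sec:notation}

\paragraph{General notation}
We write $|\cdot|$ for the Euclidean norm. All implied constants are absolute. We assume that $d$ is large, since Hilbert's curve handles any bounded range of dimensions.

\paragraph{Parameters}
Put
\[
\ell=\ln d,\qquad \sigma=\ell^3d^{-2/3},\qquad \Lambda=\sigma d,\qquad T=25\sigma,\qquad K=e^{Td},\qquad L=d^{10},
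\]
\[
B=\lceil e^{\Lambda/\ell}\rceil,\qquad \lambda=1-B^{-2/d}=(2+o(1))\sigma/\ell,\qquad J=2\lceil 20\ell/\lambda\rceil=\Theta(d^{2/3}/\ell).
\]
Let $s_j=(1-\lambda)^j$ and $r_j=\sqrt{s_j}$, and let $V_j=V_0B^{-j}$ be the volume of a ball of radius $r_j$. We have
\[
r_{J/2}\le d^{-10},\qquad r_J\ge d^{-21},\qquad d\lambda^2=\Theta(\Lambda/J),\qquad V_0\le(2\pi e/d)^{d/2}\le dV_0 .
\]

\paragraph{Concentration}
If $Y$ is a sum of independent random variables with values in $[0,b]$, then Bernstein's inequality gives
\begin{equation}\label{eq:conc}
\Pr\big(|Y-\E Y|>\E Y/d+d^6b\big)\le 2e^{-d^4}.
\end{equation}

\paragraph{Pixels}
There is a partition of $\R^d$ into half-open unit cubes such that every closed $L_\infty$-ball of radius $1/(2d)$ meets at most $d+1$ of them~\cite{VW}. The \emph{pixels of generation $g$} are the cubes of this partition, scaled to side $\delta_g=d^{-3}r_{gJ}$.

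\section{Well-centred trees}\label{sec:trees}

\subsection{Definition}

We work with rooted trees that have finitely many nodes on each level. A node $v$ on level $j$ has a centre $c_v\in\R^d$, and we put $r_v=r_j$ and $s_v=s_j$. We write $u\preceq v$ if $u$ is $v$ or an ancestor of $v$. The \emph{excess} of $v$ over $u$ is
\[
\ex(u,v)=\frac{|c_v-c_u|^2+s_v-s_u}{s_u}.
\]
It vanishes when a typical point at distance $r_v$ from $c_v$ is at distance $r_u$ from $c_u$. For a point $y$ we define $\ex(u,y)$ by the same formula, with $c_y=y$ and $s_y=0$.

The nodes on level $gJ$ are the \emph{heads of generation $g$}. Each head $p$ has a \emph{territory} $A_p$, a nonempty union of pixels of generation $g$. Territories of one generation are disjoint. For other nodes we put $A_v=\emptyset$. \emph{Phase $g$} is the passage from level $gJ$ to level $(g+1)J$. During this phase, a node is \emph{recent} if its level exceeds $(g-1)J$. For $u\preceq v$ let
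\[
\eta(u,v)=\max\Big\{|\ex(u,v)|,\ \sup_{y\in A_v}|\ex(u,y)|\Big\},
\]
and put $\eta(u,v)=0$ if $u\not\preceq v$.

\begin{definition}\label{def:centred}
A tree is \emph{well-centred} if the following holds for every $g$ and every head $p$ of generation $g$:
\begin{itemize}
\item $\eta(p,p)\le2\sigma$;
\item $\eta(u,v)\le\eta(u,p)+12\sigma$ for each descendant $v$ of $p$ in phase $g$ and each recent $u\preceq v$.
\end{itemize}
\end{definition}

We also apply this to trees that have only been built down to some level.

\begin{observation}\label{obs:T}
In a well-centred tree, $\eta(u,v)\le T$ for all $u\preceq v$. In particular, $c_v$ and $A_v$ lie within distance $\sqrt{1+T}\,r_u<2r_u$ of $c_u$.
\end{observation}

\begin{proof}
We use induction on the difference of levels. From its creation onwards, $u$ is recent in at most two phases, and during these $\eta(u,v)\le24\sigma$. If $v$ comes later, let $q\preceq v$ be the head at which these phases end. Then $r_q\le d^{-20}r_u$. By induction, $c_v$ and $A_v$ lie within $2r_q$ of $c_q$. Hence $\eta(u,v)\le24\sigma+O(d^{-20})\le T$.
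\end{proof}

We measure overlap with two weights. Let $\varphi(z)=1$ for $|z|\le T$ and $\varphi(z)=0$ for $|z|\ge2T$, with linear interpolation in between. Put
\[
\chi_v(y)=\prod_{u\preceq v}\varphi(\ex(u,y)),\qquad \Gamma_v(y)=\exp\big(-\tfrac d2\,\ex(v,y)\big).
\]
Where $\varphi(\ex(v,y))>0$ we have $1/K\le\Gamma_v(y)\le K$. The normal distribution $N(c_v,s_vI/d)$ has density $(2\pi es_v/d)^{-d/2}\,\Gamma_v$.

In phase $g$, a \emph{net} of a set is a maximal subset with pairwise distances at least $e^{-d^2}r_{gJ}$. A ball of radius $5r_{gJ}$ contains at most $e^{2d^3}$ net points. The factor $\varphi(\ex(u,\cdot))$ has Lipschitz constant $O(1/(Tr_u))$, and $\sum_{u\preceq v}1/r_u=O(1/(\lambda r_v))$. So $\chi_v\Gamma_v$ has Lipschitz constant at most $e^d/r_{gJ}$, also if some factors with $u\ne v$ are omitted. Consequently, a sum of $e^{O(d\ell)}$ such functions changes by less than $1$ between a point and the nearest net point.

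\subsection{Confining a Gaussian walk}

Squared distances along a Gaussian walk have relative fluctuations of order $d^{-1/2}$, which is much more than $\sigma$. The next lemma bounds the price of suppressing them.

\begin{lemma}\label{lem:confine}
Let $n,k\le 2J$. Let $t_0>\dots>t_{n-1}$ be consecutive terms of $(s_j)$, and let $t_n=0$. For $0\le a\le n$ let $y_a=m_a+\sum_{i=1}^k b_{ai}g_i$, where the vectors $m_a$ and the numbers $b_{ai}$ are fixed, and the $g_i$ are independent standard Gaussian vectors in $\R^d$. Suppose that $\E|y_a-y_b|^2\le t_a-t_b+2Tt_a$ for all $a<b$. Then, with probability at least $e^{-O(\Lambda)}$,
\[
\big|\,|y_a-y_b|^2-\E|y_a-y_b|^2\big|\le\sigma t_a\qquad\text{for all }a<b.
\]
\end{lemma}

\begin{proof}
There are at most $2n$ dyadic intervals $I=[a,b]\subseteq[0,n]$ with integer ends. For each of them put $\Delta_I=y_b-y_a$, $t_I=t_a$ and $w_I=\E|\Delta_I|^2/t_I$. Over the intervals of one length, the numbers $(t_a-t_b)/t_a$ sum to at most $\lambda n+1=O(\ell)$. Hence $\sum_Iw_I\le O(\ell^2)+4nT=O(\ell^2)$. Define a random vector $N$ by
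\[
N_{II'}=\frac{4\ell^2}{\sigma\sqrt{t_It_{I'}}}\Big(\ip{\Delta_I}{\Delta_{I'}}-\E\ip{\Delta_I}{\Delta_{I'}}\Big).
\]
Every interval of indices is a concatenation of at most $2\ell$ dyadic ones. So it suffices to show that $\Pr(\|N\|_\infty\le1)\ge e^{-O(\Lambda)}$.

The $d$ coordinates of the $y_a$ are independent and have equal covariances. Expanding the inner product therefore gives $\Var\ip{\Delta_I}{\Delta_{I'}}=O(\E|\Delta_I|^2\,\E|\Delta_{I'}|^2/d)$. Thus
\[
\sum_{I,I'}\E N_{II'}^2=O\big(\ell^8/(\sigma^2d)\big)=O(\Lambda/\ell).
\]
Round each coordinate of $N$ to a nearest integer $Z_{II'}$, so that $|Z_{II'}|\le2|N_{II'}|$. Compare the distribution of $Z_{II'}$ with the one proportional to $d^{-2z^2}$ on the integers. By Gibbs' inequality, its entropy is at most $8\ell\,\E N_{II'}^2+3d^{-2}$. Summing, the entropy $H(Z)$ of the rounded vector is $O(\Lambda)$.

Next we show that $N$ has a log-concave distribution. Let $X$ be the matrix of inner products of the $g_i$ with an orthonormal basis of the span of the $m_a$, and let $k'\le n+1$ be the dimension of this span. Let $W$ be the Gram matrix of the $g_i$. Then $N$ is an affine function of $(X,W)$. The matrix $W-XX^{\mathsf T}$ is independent of $X$ and has the Wishart distribution with $d-k'$ degrees of freedom. So the density of $(X,W)$ is proportional to
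\[
e^{-\operatorname{tr}W/2}\,\det\begin{pmatrix}I&X^{\mathsf T}\\X&W\end{pmatrix}^{(d-k'-k-1)/2}
\]
on the convex set where the block matrix is positive definite. This density is log-concave.

By Pr\'ekopa's theorem (marginals of log-concave functions are log-concave), the function $\psi(z)=\Pr(\|N-z\|_\infty\le1)$ is log-concave. Moreover, $\psi(z)$ is at least the probability that $N$ has the same rounding as $z$. Jensen's inequality now gives
\[
\ln\psi(0)=\ln\psi(\E N)\ge\E\ln\psi(N)\ge-H(Z)\ge-O(\Lambda).\qedhere
\]
\end{proof}

Let $q$ be the root, or a head created at the end of a phase. Its \emph{core} is
\[
C_q=\{y:\ |\ex(u,y)-\ex(u,q)|\le\sigma\text{ for all recent }u\preceq q\}.
\]

\begin{corollary}\label{cor:core}
There is a number $\zeta\ge e^{-O(\Lambda)}$ such that, in a well-centred tree, the core of each head on level $j$ has volume at least $\zeta V_j$.
\end{corollary}

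\begin{proof}
Apply Lemma~\ref{lem:confine} to the centres of the recent nodes $u\preceq q$, followed by a point $y\sim N(c_q,s_qI/d)$. Since $\E\,\ex(u,y)=\ex(u,q)$, the core has probability at least $e^{-O(\Lambda)}$. The density of $y$ on the core is at most $K/V_j$.
\end{proof}

This proof uses only the centres, so it applies before $A_q$ has been chosen.

\subsection{Covering trees}

Let $p$ be a head of generation $g$ in a well-centred tree. Its \emph{targets} are the centres of pixels of generation $g+1$ that lie in $A_p$. There is at least one target, and there are at most $e^{O(d\ell)}$. A descending path $p=v_0,v_1,\dots,v_J$ \emph{serves} the target $x$ if:
\begin{itemize}
\item $|\ex(v_i,v_k)|\le3\sigma$ and $|\ex(v_i,x)|\le3\sigma$ for all $i\le k$;
\item $|\ex(v_J,x)|\le\frac32\sigma$;
\item $|\ex(u,v_k)|\le\eta(u,p)+3\sigma$ for all $k$ and all recent $u\preceq p$.
\end{itemize}

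\begin{lemma}\label{lem:cover}
There is a number $M=e^{O(\Lambda)}$ such that every such head $p$ has a \emph{covering tree} of depth $J$ below it, with these properties:
\begin{enumerate}
\item[(a)] $p$ has at most $MB$ children, and every other node has at most $B$;
\item[(b)] every target is served by a path, and every node lies on a path that serves a target;
\item[(c)] on each level of the covering tree, $\sum_v\chi_v(y)\le M\chi_p(y)$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize so that $c_p=0$ and $s_p=1$, and count levels from $p$. A \emph{random child} $w$ of $v$ has centre $c_w\sim N(c_v,\lambda s_vI/d)$. Convolution of normal densities gives
\begin{equation}\label{eq:mart}
\E\,\Gamma_w(y)=\Gamma_v(y)/B .
\end{equation}
For a node $v$ on level $i$ and a target $x$, continue the path from $p$ to $v$ by random children. Let $W_v(x)$ be $B^{J-i}$ times the probability that the resulting path serves $x$. Along a serving path, all values $\Gamma_{v_k}(x)$ lie in $[1/K,K]$. So \eqref{eq:mart} and Markov's inequality give $W_v(x)\le K^2$.

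\emph{One path.} We claim that $W_p(x)\ge e^{-O(\Lambda)}$. Reweight the random path from $p$ by the density $B^J\Gamma_{v_J}(x)/\Gamma_p(x)$. This turns it into a Brownian bridge from $0$ to $x$, with variance rate $1/d$ per coordinate, observed at the times $1-s_k$. Let $w$ be $v_k$ with $k\ge i$, or $w=x$, and put $\Delta=s_i-s_w$. For the bridge,
\[
\E|c_w-c_{v_i}|^2=\Delta^2|x|^2+\Delta(1-\Delta)=\Delta+\Delta^2\,\ex(p,x).
\]
Since $|\ex(p,x)|\le2\sigma$, we get $|\E\,\ex(v_i,w)|\le2\sigma s_i$. For $u\preceq p$, the same computation gives
\[
\E\,\ex(u,v_k)=s_k\,\ex(u,p)+(1-s_k)\,\ex(u,x)-s_k(1-s_k)\,\ex(p,x)/s_u ,
\]
which is at most $\eta(u,p)+\sigma/2$ in absolute value. Apply Lemma~\ref{lem:confine} to the centres of the recent nodes $u\preceq p$, followed by $c_{v_1},\dots,c_{v_J},x$. It shows that the bridge serves $x$ with probability at least $e^{-O(\Lambda)}$. On serving paths the reweighting density is at most $B^JK^2$, and the claim follows.

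\emph{The tree.} Choose an integer $M'=e^{O(\Lambda)}$ with $M'W_p(x)\ge d^8K^2$ for all targets. Give $p$ exactly $M'B$ independent random children, and give every later node $B$ of them. Let $\chi'_v$ be the product of those factors of $\chi_v$ that belong to nodes strictly below $p$, so that $\chi_v=\chi_p\chi'_v$. For $i\ge1$ consider the sums over level $i$,
\[
P_i(x)=\sum_vW_v(x),\qquad U_i(y)=\sum_v\chi'_v(y)\Gamma_v(y).
\]
Here $x$ is a target and $y$ lies in a net of $\{\chi_p>0\}$. Given the previous levels, the terms of each sum are independent and lie in $[0,K^2]$. We have $\E P_1\ge d^8K^2$ and $\E U_1\le M'K$. Given level $i$, the mean of $P_{i+1}$ is $P_i$, and by \eqref{eq:mart} the mean of $U_{i+1}$ is at most $U_i$.

By a union bound we can choose the levels one after another so that none of these sums deviates from its conditional mean by more than the amount in \eqref{eq:conc}. Since $J=o(d)$, it follows that $P_J(x)>0$ for all targets, and that $U_i\le e^{O(\Lambda)}$ on the net. The first fact says that every target is served. The second extends from the net to all of $\{\chi_p>0\}$, and $\sum_v\chi'_v\le KU_i$ gives (c). Finally, delete the nodes that lie on no serving path.
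\end{proof}

\section{Construction of a connected tree}\label{sec:construction}

In a covering tree, consecutive nodes can be far apart. We will insert nodes between them. These need descendants of their own, which must stay well-centred and must not pile up anywhere.

We order each level of the tree so that the children of a node are consecutive and appear in the order of their parents. We keep the tree well-centred and maintain two more properties, for a number $M_0=e^{O(\Lambda)}$ to be fixed in Section~\ref{sec:overlap}:
\begin{enumerate}
\item[(P1)] consecutive nodes on level $j$ have centres at distance at most $r_j/L$;
\item[(P2)] for each generation, $\sum_p\chi_p(y)\le M_0$ for all $y$, where $p$ ranges over its heads.
\end{enumerate}
The root $o$ has its centre at the origin. Its territory consists of all pixels that meet its core $\{y:||y|^2-1|\le\sigma\}$.

Suppose the tree has been built down to level $gJ$. Attach a covering tree to each head of generation $g$. During phase $g$, the nodes of these covering trees are called \emph{free}. The nodes that we add to them are called \emph{steered}.

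\subsection{Steering}

Let $h=\lfloor d^{-1/3}/\lambda\rfloor$ and $\alpha=\ell/\sigma$. Fix a node $v$ of the current phase, and let $u$ range over the recent nodes with $u\preceq v$. Let $u^+$ be the first node on the path from $u$ to $v$ whose level is a multiple of $h$, or $u^+=v$ if there is none. By Observation~\ref{obs:T},
\[
|c_{u^+}-c_u|^2\le(h\lambda+T)s_u\le2d^{-1/3}s_u .
\]
If $v$ is steered, let $v^\circ$ be the first steered node of this phase on the path to $v$. The \emph{drift} $D(u,v)$ is $\ex(u,v)-\ex(u,v^\circ)$ if $u\preceq v^\circ$, and $\ex(u,v)$ otherwise. If $v$ is free, put $D(u,v)=0$.

Let $E_v$ be the subspace orthogonal to all vectors $c_v-c_{u^+}$ and to the vector
\begin{equation}\label{eq:grad}
\sum_u\sinh(\alpha D(u,v))\,(c_v-c_u)/s_u .
\end{equation}
Its codimension is at most $2J/h+2=O(\lambda d)$. A unit vector $\theta\in E_v$ is \emph{tame} for $v$ if $|\ip{\theta}{c_{u^+}-c_u}|\le\ell d^{-1/2}|c_{u^+}-c_u|$ for all $u$. It is \emph{nearly tame} if this holds with $2\ell$ in place of $\ell$. A uniformly random unit vector in a subspace of $E_v$ of dimension at least $d/2$ fails to be tame with probability at most $4Je^{-\ell^2/4}\le d^{-6}$.

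A \emph{steered step} from $v$ leads to a child $w$ with
\[
c_w=c_v+\sqrt{\lambda s_v}\,\theta+b,\qquad \theta\text{ nearly tame for }v,\quad |b|\le r_v/L .
\]

\begin{lemma}\label{lem:steer}
A steered step changes each $\ex(u,\cdot)$ by $o(\sigma)$. If $v$ is reached from $v^\circ$ by steered steps, then $|D(u,v)|\le2\sigma$ for all recent $u\preceq v$.
\end{lemma}

\begin{proof}
Since $|\theta|=1$ and $s_v-s_w=\lambda s_v$, the change is
\[
\Delta_u=2\sqrt{\lambda s_v}\,\ip{\theta}{c_v-c_u}/s_u+O(1/L).
\]
We have $\ip{\theta}{c_v-c_u}=\ip{\theta}{c_{u^+}-c_u}$. Hence $\Delta_u=O(\ell\sqrt\lambda\,d^{-2/3})=o(\sigma)$ and $\alpha\Delta_u=O(\sqrt\lambda/\ell)$.

Let $\Phi(v)=\sum_u\cosh(\alpha D(u,v))$, so that $\Phi(v^\circ)\le2J$. For $|t|\le1$ we have $\cosh(a+t)\le(1+t^2)\cosh a+t\sinh a$. As $\theta$ is orthogonal to \eqref{eq:grad}, the linear terms sum to $O(\alpha\Phi(v)/L)$. Counting also the new term $u=w$, we obtain $\Phi(w)\le(1+O(\lambda/\ell^2))\Phi(v)+1$. Since $J\lambda/\ell^2=o(1)$, the potential stays below $4J\le d$ throughout the phase. Thus $|D(u,v)|\le\ln(2d)/\alpha\le2\sigma$.
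\end{proof}

\subsection{Connecting the children}

Let $\kappa=C_1\Lambda/J$, where the constant $C_1$ will be fixed in Section~\ref{sec:overlap}. Choose an integer $n$ such that $B'=2nL$ satisfies $e^{-4\kappa}B\le B'\le e^{-3\kappa}B$. Every steered node will have $B'$ children, slightly fewer than its volume would suggest.

We now pass from level $j$ to level $j+1$. Put $\rho=\sqrt{\lambda s_j}$. For each pair of consecutive nodes $v,v'$ on level $j$, choose a \emph{knot}: a uniformly random unit vector among those in $E_v\cap E_{v'}$ that are tame for both nodes. It is the exit knot of $v$ and the entry knot of $v'$. At the two ends of the level, choose a knot in the same way for the one node involved. Below, $v'$ is the successor of $v$, and $v'=v$ if $v$ is last.

\paragraph{Children of a steered node}
A steered node $v$ gets knots $\theta_0,\dots,\theta_{2n}$, of which the first and the last are its entry and exit knots. The other even knots are uniformly random tame vectors. All knots mentioned so far are independent. Each odd knot is then chosen, with fresh randomness, uniformly among the tame vectors that are orthogonal to its two neighbours.

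Join consecutive knots by quarter circles, and divide each of these into $L$ equal arcs. This gives nearly tame unit vectors $\theta^{(0)},\dots,\theta^{(B')}$. The children of $v$ have the centres
\[
c_v+\rho\,\theta^{(i)}+(i/B')(c_{v'}-c_v),\qquad 0\le i<B'.
\]
By (P1), these are steered steps.

\paragraph{Children of a free node}
For a free node $v$ with entry knot $\theta$ and exit knot $\theta'$, draw a polygonal path from $c_v+\rho\theta$, through the centres of the free children of $v$, to $c_{v'}+\rho\theta'$. Divide each segment into $L$ equal parts. All vertices and subdivision points, except the very last, are centres of children of $v$, in this order. The new children are steered. In particular, the first child of $v$ is steered.

\begin{lemma}\label{lem:connect}
For every outcome of the random choices, level $j+1$ satisfies (P1). Moreover, each node $w$ on this level below a head $p$ of generation $g$ satisfies $|\ex(u,w)|\le\eta(u,p)+10\sigma$ for all recent $u\preceq w$.
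\end{lemma}

\begin{proof}
Free nodes satisfy the bound with $3\sigma$ in place of $10\sigma$. Let $v$ be free. Regard the vertices of its polygonal path as nodes on level $j+1$. Each is a free child or the result of a steered step. So it satisfies the bound with $4\sigma$, and lies within distance $2\sqrt{\sigma s_v}$ of $c_v$. On the segment between two vertices $w_0,w_1$, the point with parameter $t$ has excess
\[
(1-t)\,\ex(u,w_0)+t\,\ex(u,w_1)-t(1-t)|c_{w_0}-c_{w_1}|^2/s_u .
\]
Hence the children of free nodes satisfy the bound with $8\sigma$. For the descendants of steered nodes, Lemma~\ref{lem:steer} adds at most $2\sigma$.

In both constructions, the omitted last point is the centre of the first child of $v'$. Consecutive points are at distance at most $4\sqrt\sigma\,r_j/L$ below a free node, and at most $\pi\rho/(2L)+r_j/(LB')$ below a steered node. Both bounds are less than $r_{j+1}/L$.
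\end{proof}

On level $gJ+i$, a head has at most $MB^i$ free descendants, and at most $2LMB^i$ descendants with a free parent. Since $B'\le B$, it follows that
\begin{equation}\label{eq:count}
\text{a head has at most }2iLMB^i\text{ steered descendants on level }gJ+i.
\end{equation}
Heads own disjoint pixels near their centres, and $B^J=e^{O(d\ell)}$. So any ball of radius $5r_{gJ}$ contains only $e^{O(d\ell)}$ centres of nodes of phase $g$. This allows us to use nets.

\subsection{Bounding the overlap}\label{sec:overlap}

Call a head of generation $g+1$ a \emph{stray} if its ancestor on level $gJ+J/2$ is steered.

\begin{lemma}\label{lem:overlap}
For suitable $M_0=e^{O(\Lambda)}$ and $C_1$, the knots can be chosen so that (P2) holds for generation $g+1$. Moreover, each head of generation $g$ has at most $B^J/2$ strays of generation $g+1$ below it.
\end{lemma}

\begin{proof}
\emph{One child.} Let $w$ be a child of a steered node $v$, and let $\theta$ be the unit vector of its step. A uniform unit vector $\theta'$ in a subspace of dimension at least $d'$ satisfies $\E e^{\ip a{\theta'}}\le e^{|a|^2/(2d')}$ for all $a\in\R^d$. Conditioning on tameness costs a factor $1+O(d^{-6})$. Now $\theta$ is a combination of an odd and an even knot, with coefficients whose squares sum to $1$. Averaging first over the odd knot and then over the even one, we get
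\[
\E e^{\ip a\theta}\le(1+O(d^{-6}))\,e^{|a|^2/(2d')},\qquad d'=d-O(\lambda d).
\]
Suppose that $\chi_v(y)>0$, and put $z=\ex(v,y)$. Expand $|y-c_w|^2$ and take $a=d\rho(y-c_v)/s_w$. This gives
\[
\ln\E\,\Gamma_w(y)\le\frac d2\Big(1-\frac{1+z+\lambda}{1-\lambda}+\frac{\lambda(1+z)}{(1-\lambda)^2}\cdot\frac d{d'}\Big)+O(d^{-6})=\frac d2\big(-z-\lambda+O(\lambda^2)\big).
\]
Since $\ln B=\frac d2(\lambda+O(\lambda^2))$ and $d\lambda^2=O(\Lambda/J)$, we have $\E\,\Gamma_w(y)\le e^{\kappa}\,\Gamma_v(y)/B$ if $C_1$ is large.

\emph{One level.} Let $S_i(y)$ be the sum of $\chi_v(y)\Gamma_v(y)$ over the steered nodes on level $gJ+i$. Let $F_i(y)$ be the sum of $\chi_v(y)$ over the free nodes on that level. Let $Y(y)$ be the part of $S_{i+1}(y)$ that comes from children of steered nodes. As $\chi_w\le\chi_v$, we have $\E Y(y)\le e^{-2\kappa}S_i(y)$.

Group the terms of $Y(y)$ into runs of $2L$ children from one even knot to the next, and number the runs along the level. Runs whose numbers have equal parity are independent, and each contributes at most $2LK$. We apply \eqref{eq:conc} to both parities and use $\kappa\ge1/d$. Except with probability $4e^{-d^4}$,
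\[
Y(y)\le e^{-\kappa}S_i(y)+4LKd^6 .
\]
This event involves only knots of nodes whose centres lie within $2r_j$ of $y$, where $j=gJ+i$. Let $y$ range over a net of $\R^d$. Only finitely many of the events are nontrivial, and each is independent of the family of those at distance more than $5r_j$. Since $e\cdot4e^{-d^4}\cdot e^{2d^3}<1$, the Lov\'asz local lemma~\cite{AS} provides knots for which all the events hold. We fix these knots. Passing from the net to all points and adding the children of free nodes, we obtain
\begin{equation}\label{eq:rec}
S_{i+1}(y)\le e^{-\kappa}S_i(y)+5LKd^6+2LMBK\,F_i(y)\qquad\text{for all }y.
\end{equation}

\emph{The whole phase.} By Lemma~\ref{lem:cover}(c) and (P2), we always have $F_i\le MM_0$. For $i\ge J/2$ there is a better bound. If a free node $v$ below $p$ has $\chi_v(y)>0$, then $y$ lies within $4r_v\le4d^{-7}\delta_g$ of a target of $p$, by Lemma~\ref{lem:cover}(b). At most $d+1$ pixels of generation $g$ come that close to $y$. So at most $d+1$ heads contribute, and $F_i\le(d+1)M$.

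Now $S_0=0$, and the terms of \eqref{eq:rec} with $i<J/2$ are damped by a factor $e^{-\kappa J/2}$ before the phase ends. For the heads $q$ of generation $g+1$ we conclude that
\[
\sum_q\chi_q\le KS_J+F_J\le M_1\big(1+e^{-\kappa J/2}M_0\big),
\]
where $M_1=e^{O(\Lambda)}$ depends neither on $M_0$ nor on $C_1$. Put $M_0=2M_1$, and take $C_1$ so large that $e^{\kappa J/2}\ge\max\{M_0,2JLM\}$. Then (P2) is restored. By \eqref{eq:count}, a head has at most $JLMB^{J/2}(B')^{J/2}\le B^J/2$ strays.
\end{proof}

\subsection{Assigning the territories}

It remains to distribute the pixels of generation $g+1$. Write $V=V_{(g+1)J}$ and $\delta=\delta_{g+1}$. A pixel is \emph{eligible} for a new head $q$ if it meets the core $C_q$. By Corollary~\ref{cor:core}, at least $\zeta V/\delta^d$ pixels are eligible for $q$.

Over a pixel near $c_q$, each function $\ex(u,\cdot)$ with $u\preceq q$ varies by less than $d^{-2}$. By Lemma~\ref{lem:connect}, any eligible pixel could therefore be put in $A_q$ without violating Definition~\ref{def:centred}. By Observation~\ref{obs:T}, we then have $\chi_q=1$ on every eligible pixel. So (P2) shows that a pixel is eligible for at most $M_0$ heads. Put
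\[
\varepsilon=\zeta/(32M_0)\ge e^{-O(\Lambda)} .
\]
By Hall's marriage theorem, each new head can \emph{claim} $\lfloor\varepsilon V/\delta^d\rfloor$ eligible pixels, with no pixel claimed twice. Since $V/\delta^d\ge d^{2d}$, each claim has volume between $\varepsilon V/2$ and $\varepsilon V$.

If the centre of an unclaimed pixel is a target of a head $p$, give that pixel to the last node of a path in the covering tree of $p$ that serves this target. The territory $A_q$ consists of the claim of $q$ and the pixels given to $q$. By the definition of serving, the tree is still well-centred. A stray is not free, so its territory is just its claim. This completes phase $g$.

\section{From the tree to a curve}\label{sec:curve}

\subsection{Regions}

The \emph{region} $R(v)$ is the set of limits of centres along infinite descending paths from $v$. It is compact, it is the union of the regions of the children of $v$, and it lies within $\sqrt{1+T}\,r_v$ of $c_v$.

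Later claims can take volume away from a territory, and this happens in infinitely many generations. We show that the total loss is small, because strays are few. For a set $A$, let $N_g(A)$ be the set of points within distance $d^{-5}\delta_g$ of $A$. If $A$ is a union of pixels of generation $g$, then $\vol N_g(A)\le2\vol A$.

\begin{lemma}\label{lem:private}
Let $Q$ be a pixel in the territory of a head $p$ of generation $g$. At least half of the volume of $Q$ lies in $R(p)$ and in the region of no other head of generation $g$.
\end{lemma}

\begin{proof}
Let $p'$ be any head of generation $g$. The region of a free node below $p'$ on level $gJ+J/2$ lies within $4d^{-7}\delta_g$ of a target of $p'$. Hence
\begin{equation}\label{eq:region}
R(p')\subseteq N_g(A_{p'})\cup\bigcup\{R(q):q\text{ a stray of generation }g+1\text{ below }p'\}.
\end{equation}
Let $k_g$ be the largest value of $\vol R(q)/V_{gJ}$ among the strays $q$ of generation $g$. By \eqref{eq:region} and Lemma~\ref{lem:overlap}, $k_g\le2\varepsilon+k_{g+1}/2$. The sequence is bounded by $2^d$, so $k_g\le4\varepsilon$.

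Put $V=V_{(g+1)J}$. If the region of a head $q$ of generation $g+1$ meets $Q$, then $C_q\subseteq N_g(Q)$. Cores have volume at least $\zeta V$ and cover no point more than $M_0$ times. So there are at most $2M_0\vol Q/(\zeta V)$ such heads. The strays among them cover a volume of at most $8\varepsilon M_0\vol Q/\zeta=\frac14\vol Q$. Remove their regions from $Q$, and also remove $N_g(\R^d\setminus Q)$. At least half of the volume remains. By \eqref{eq:region}, no remaining point lies in $R(p')$ with $p'\ne p$.

It suffices to show that the remaining points lie in $R(o)$. Let $G_m$ be the union of the territories of generation $m$. Every pixel of generation $m+1$ whose centre is in $G_m$ belongs to $G_{m+1}$. So if $G_m$ contains a ball of radius $t$, then $G_{m+1}$ contains the concentric ball of radius $t-\sqrt d\,\delta_{m+1}$. We have $\sum_{m>g}\sqrt d\,\delta_m<d^{-5}\delta_g$. Thus a point outside $N_g(\R^d\setminus G_g)$ lies in $G_m$ for all $m\ge g$. It is then within $4r_{mJ}$ of the compact set $R(o)$ for all such $m$, and so belongs to it.
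\end{proof}

The last paragraph, with $g=0$, also shows that
\begin{equation}\label{eq:shell}
R(o)\supseteq\{y:\ 1-\sigma/2\le|y|^2\le1\}.
\end{equation}

\begin{lemma}\label{lem:regions}
The regions of the nodes on level $j$ have volume at least $e^{-O(\Lambda)}V_j$, and any two of them intersect in measure zero.
\end{lemma}

\begin{proof}
Write $j=gJ+i$ with $0\le i<J$. Every node has a steered child. So a node on level $j$ has at least $(B')^{J-i-1}\ge e^{-O(\Lambda)}B^{J-i}$ descendants on level $(g+1)J$. By Lemma~\ref{lem:private}, their claims contribute disjoint sets of volume at least $\varepsilon V_{(g+1)J}/4$ each. This proves the first statement.

Suppose that the intersection $Z$ of two regions on level $j$ has positive measure, and let $y\in Z$ be a Lebesgue density point. For each $g$ with $gJ\ge j$, the point $y$ lies in the region of a head of generation $g$. That head owns a pixel within the ball of radius $4r_{gJ}$ around $y$. By Lemma~\ref{lem:private}, half of this pixel lies outside $Z$. This is a fraction of the ball that does not depend on $g$, a contradiction.
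\end{proof}

\subsection{Bounding balls of sections}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Lemma~\ref{lem:regions}, the volume of $R(v)$ is the sum of the volumes of the regions of its children. So we can give each node $v$ a closed interval $I_v$ of length $\vol R(v)$, subdivided in order by the intervals of its children. For $t\in I_o$, let $f(t)$ be the limit of the centres along a descending path whose intervals all contain $t$. By (P1) and Observation~\ref{obs:T}, $f$ is well defined and continuous, and $f(I_v)=R(v)$. Approximating $[a,b]$ from inside and outside by unions of intervals $I_v$ gives $\vol f([a,b])=b-a$. By \eqref{eq:shell}, the image has interior points.

Given $a<b$, let $j\ge1$ be the first level on which $[a,b]$ contains some $I_v$. Then $b-a\ge e^{-O(\Lambda)}V_j$. On level $j-1$, at most two consecutive intervals suffice to cover $[a,b]$. So the section lies in a ball of radius $(\sqrt{1+T}+1/L)\,r_{j-1}$. This ball has volume at most $2KBV_j=e^{O(\Lambda)}V_j$.
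\end{proof}

\section{Curves onto the cube}\label{sec:cube}

\subsection{Joining curves with gaps}

Fix a norm. For a bounded set $S$, let $\tau(S)$ be the infimum of all $t$ such that some subset of $[0,t]$ is mapped onto $S$ by a map $f$ with $\|f(a)-f(b)\|^d\le|a-b|$. This quantity is finite and monotone in $S$, and it scales like volume. Placing the domains one after another, separated by gaps, shows that
\begin{equation}\label{eq:gaps}
\tau(S)\le\sum_{i=1}^N\tau(S_i)+(N-1)(\diam S)^d\qquad\text{if }S=S_1\cup\dots\cup S_N .
\end{equation}
This is a standard device for H\"older parametrizations; compare~\cite{BK}.

The gaps can be filled at no cost. By Minty's theorem~\cite{Minty}, a map from a subset of a metric space to a Hilbert space that is H\"older with exponent at most $1/2$ extends to the whole space with the same exponent and constant. For $L_\infty$ we apply this to each coordinate. Afterwards we project to the nearest point of $S$. Hence $\tau(S)$ is the infimum of the dilations of curves from $[0,1]$ onto $S$, both for convex bodies in $L_2$ and for cubes in $L_\infty$.

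\begin{corollary}\label{cor:ball}
In the Euclidean norm, a subset of a ball of diameter $D$ has $\tau\le e^{O(\Lambda)}D^d$. In particular, the best H\"older constant of a curve from $[0,1]$ onto a centrally symmetric convex body is $1+O(d^{-2/3}\ln^3d)$ times its diameter.
\end{corollary}

\begin{proof}
Rescaling the parameter of the curve of Theorem~\ref{thm:round} gives $\tau(R(o))\le e^{O(\Lambda)}2^d$. The unit ball $U$ is the union of the shell \eqref{eq:shell} and a ball of less than half the volume. By \eqref{eq:gaps}, $\tau(U)\le e^{O(\Lambda)}2^d+\tau(U)/2+2^d$. This proves the first statement. A centrally symmetric body lies in a ball of the same diameter, and its diameter is a lower bound for the H\"older constant.
\end{proof}

\subsection{The Euclidean norm}

To remove the factor $e^{O(\Lambda)}$ for the cube, we cover it by balls of much smaller total volume than its bounding ball. We group them so that the gaps form a geometric series.

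\begin{proof}[Proof of Theorem~\ref{thm:cube}(a)]
The lower bound is the $d$-th power of the diameter. Since $\|x\|_p\le d^{1/p-1/2}|x|$, it suffices to prove the upper bound for $p=2$. We use the cube $[-1,1]^d$, of diameter $D=2\sqrt d$, and show that it has $\tau=O(D^d)$.

By Corollary~\ref{cor:ball}, the part with $|x|^2\le0.995d$ has $\tau=o(D^d)$. Let $S$ be the rest of the cube. By \eqref{eq:gaps}, it suffices to bound $\tau(S)$. Points of $S$ satisfy $\sum_i(1-|x_i|)\le0.005d$.

Fix a constant $k$ and a set of $N\le e^{0.135k}$ codewords in $\{-1,1\}^k$, such that every sign vector agrees with some codeword in at least $3k/4$ positions. Random codewords do this when $k$ is a large multiple of $4$, because $2^k/\binom{k}{k/4}=e^{(0.1308\ldots+o(1))k}$. Form $m=\lfloor d/k\rfloor$ blocks of $k$ coordinates. To each $x\in S$ and each block, assign a codeword that agrees in this way with the signs of $x$, counting $0$ as positive. The \emph{classes of depth $i$} consist of the points that share their first $i$ codewords.

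Two points in a class of depth $i$ have equal signs in at least $ik/2$ coordinates. Their squared distance is therefore at most $4d-3ik/2$, and the class has $\diam^d\le e^{-3ik/16}D^d$. Apply \eqref{eq:gaps} to every class of depth less than $m$. Since $0.135<3/16$, the gaps add up to at most
\[
\sum_{i\ge0}N^{i+1}e^{-3ik/16}D^d=O(D^d).
\]
For a class of depth $m$, let $z$ be the concatenation of its codewords, padded with zeros. Its points satisfy $\ip xz\ge mk/2-0.005d\ge0.49d$. Hence $|x-0.49z|^2\le(1-0.49^2)d\le0.76d$. By Corollary~\ref{cor:ball}, the classes of depth $m$ contribute at most $e^{0.135d}\,0.76^{d/2}\,e^{O(\Lambda)}D^d$ in total. This is $o(D^d)$, because $\frac12\ln0.76<-0.137$.
\end{proof}

\subsection{The maximum norm}

In this subsection, $\tau$ refers to $L_\infty$. The construction does not use Theorem~\ref{thm:round}. It is based on Peano's trisection~\cite{Peano}, applied to boxes with unequal sides, in the spirit of the balanced Peano order of~\cite{HW}. For a box $Q$, let $N_Q(r)$ be the number of boxes obtained by trisecting each side until its pieces are shorter than $r$.

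\begin{lemma}\label{lem:box}
If all sides of $Q$ are at most $r_*$, then $\tau(Q)\le3^5\sup_{r\le r_*}r^dN_Q(r)$.
\end{lemma}

\begin{proof}
Each box is traversed from a corner to the opposite corner. When it is trisected along an axis, its three parts can be traversed in the same way, one after another. We label the two new junctions with this axis. Thus each box $P$ in the recursion has at most one entry axis and at most one exit axis. The \emph{weight} of a side is its length, doubled if its axis is one of these two. Let $w(P)$ be the largest weight. We always trisect a side of weight $w(P)$. Along the recursion, $w$ never increases and tends to $0$. We obtain a volume-parametrized curve $f$ onto $Q$.

Let $P$ be a box with $w(P)=r$. Call a cut on the way from $Q$ to $P$ \emph{early} if it trisects a side shorter than $r$. Such a cut is along an entry or exit axis, in a box with $r\le w<2r$, and that side is not cut again before $P$. So a second early cut along an entry axis needs a new junction. This junction comes from cutting a side shorter than $2r$, so its axis has weight less than $4r/3$. A third such cut would in the same way have weight less than $8r/9$, which is impossible. The same holds for exit axes. So there are at most four early cuts, and $\vol P\ge3^{-4}\vol Q/N_Q(r)$.

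It remains to find, for $a<b$, a box $P$ with $\|f(a)-f(b)\|_\infty\le w(P)$ and $\vol P\le3(b-a)$. Consider the smallest box whose parameter interval contains $[a,b]$. If $[a,b]$ contains the interval of one of its thirds, this box will do. Otherwise $a$ and $b$ lie in adjacent thirds, which meet at a time $t$ in a junction with some axis $i$. Let $P_1$ be the smallest box whose interval ends at $t$ and contains $a$. Let $P_2$ be the smallest box whose interval starts at $t$ and contains $b$. Both have volume at most $3(b-a)$. They extend from their common corner $f(t)$ in the same direction along every axis except $i$, and along $i$ their sides have double weight. Hence $\|f(a)-f(b)\|_\infty\le\max\{w(P_1),w(P_2)\}$.
\end{proof}

\begin{lemma}\label{lem:intervals}
There is a recursive subdivision of $[0,1]$ with the following properties. The first step cuts at $0.6$, and all but finitely many steps are trisections into equal parts. For all $r\le0.6$, the number $n(r)$ of maximal intervals shorter than $r$ satisfies $r\,n(r)\le1.9$.
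\end{lemma}

\begin{proof}
Suppose first that we cut at $0.6$ and then halve forever. Then $n(r)=3$ on $(0.4,0.6]$, $n(r)=4$ on $(0.3,0.4]$, and $n(r/2)=2n(r)$. So $r\,n(r)\le1.8$.

Now halve only until each of the two initial parts has $m$ pieces, where $m$ is a large power of two. Form $m$ pairs, each with one piece from either part. Halve the $i$-th pair for $i$ more rounds, and trisect from then on. For $r>0.4/m$, the number $n(r)$ is unchanged.

Let $r\le0.4/m$. If the last halving in pair $i$ leaves only pieces shorter than $r$, then this pair contributes at most $1.8/m$ to $r\,n(r)$, as before. Otherwise, each piece left by the last halving has some length $a\ge2r/3$. It contributes $a\,\psi(\log_3(a/r))$, where $\psi(t)=3^{1-\{t\}}$ and $\{t\}$ is the fractional part. This second case occurs for an initial range $1\le i\le i_0$ of pairs.

The mean of $\psi$ is $2/\ln3<1.83$, and $\log_32$ is irrational. By Weyl's equidistribution theorem, $\sum_{i\le i_0}\psi(t-i\log_32)\le1.85\,i_0+O(1)$, uniformly in $t$ and $i_0$. Hence $r\,n(r)\le1.85+O(1/m)\le1.9$.
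\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}(b)]
The $2^d$ corners have pairwise distance $1$, which gives the lower bound. For the upper bound, fix a constant $r_*\le0.6$ such that all intervals shorter than $3r_*$ in Lemma~\ref{lem:intervals} are trisected. Go through the finitely many interval lengths $r\ge r_*$ in decreasing order. At each step, subdivide all sides of length $r$ in all current boxes, and apply \eqref{eq:gaps}. The step $r=1$ costs $2^d-1$. Every other step costs at most $n(r)^dr^d\le1.9^d$.

The final boxes $Q$ have sides from a finite set $\mathcal R\subseteq[r_*/3,r_*)$ that does not depend on $d$. For $r\le r_*$, the value $r^dN_Q(r)$ is unchanged when $r$ is divided by $3$, and it increases between the jumps of $N_Q$. So its supremum is attained in $\mathcal R$. By Lemma~\ref{lem:box},
\[
\sum_Q\tau(Q)\le3^5\sum_{r\in\mathcal R}r^d\sum_QN_Q(r)=3^5\sum_{r\in\mathcal R}(r\,n(r))^d=O(1.9^d).\qedhere
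\]
\end{proof}

\section{Evaluation}\label{sec:evaluation}

\subsection{Comparing to curves based on boxes}

A box of volume $1$ has diameter at least $\sqrt d$. Its bounding ball therefore has volume at least $(\pi e/2)^{d/2}/d$, which exceeds $2^d$ for large $d$. Every curve that has a box among its sections loses this factor. That includes the curves of Peano and Hilbert and those of Bos and Haverkort~\cite{BH}. For bounding balls, Theorem~\ref{thm:round} shows that leaving the grid gains an exponential factor.

Theorem~\ref{thm:cube}(a) also bears on a problem of Bollob\'as and Meir. Gordeev~\cite{Gordeev} showed that every finite subset of $[0,1]^d$ has a tour whose edge lengths, raised to the power $d$, sum to at most $(2+o(1))d^{d/2}$. Our curve gives the bound $O(d^{d/2})$, with a larger constant, but with one fixed order for all point sets.

\subsection{Lower bounds}

We first turn a bound on the diameter into a precise bound on the variance. We use Fathi's inequality~\cite{Fathi}: if $\mu$ and $\nu$ are probability measures on $\R^d$ and $\mu$ has mean zero, then $W_2(\mu,\nu)^2\le2\,\mathrm{Ent}(\mu)+2\,\mathrm{Ent}(\nu)$. Here $W_2$ is the quadratic Wasserstein distance, and $\mathrm{Ent}$ is the relative entropy with respect to the standard Gaussian measure.

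\begin{lemma}\label{lem:variance}
Let $X$ be uniform on a set $A$ of positive volume and diameter at most $2\sqrt t$. Then
\[
\E|X-\E X|^2\le t\Big(1+\frac2d\ln\frac{(2\pi et/d)^{d/2}}{\vol A}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $t=d$ and $\E X=0$. Couple $X$ optimally with a uniform point $X'$ of $-A$. Then $|X+X'|^2\le4d$, and Fathi's inequality gives
\[
4\,\E|X|^2=\E|X+X'|^2+\E|X-X'|^2\le4d+4\big(\tfrac12\E|X|^2+\tfrac d2\ln2\pi-\ln\vol A\big).
\]
Rearranging proves the lemma.
\end{proof}

The idea of the lower bound is that a small section lies close to the boundary spheres of many larger sections. This makes it thin in many independent directions.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The isodiametric inequality gives $\beta\ge1$. Put $n=\lceil\ln(\beta d)\rceil$. We assume $n^3\le\epsilon d$ for a small constant $\epsilon$ and derive a contradiction. The letter $C$ denotes absolute constants that do not depend on $\epsilon$.

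Scale so that $\beta V=V_0$, and let $X$ be uniform on the image. For $0\le a\le n$, put $k_a=a\lfloor d/n\rfloor$. Partition the image according to the dyadic interval of length $2^{-k_a}$ in which a point is first visited. These partitions $\mathcal P_a$ are nested. The partition $\mathcal P_a$ has at most $2^{k_a}$ cells, each of diameter at most $2\sqrt{t_a}$, where $t_a=2^{-2k_a/d}\in[\frac14,1]$. We have $t_{a-1}-t_a=\Theta(1/n)$ and
\begin{equation}\label{eq:norm}
(2\pi et_a/d)^{d/2}\le e^n\,V2^{-k_a}.
\end{equation}

Let $m_a=\E(X\mid\mathcal P_a)$. The entropy of $\mathcal P_a$ is at most $k_a\ln2$. Averaging Lemma~\ref{lem:variance} over the cells thus gives $\E|X-m_a|^2\le t_a(1+2n/d)$. Comparing volumes gives $\Pr(|X-m_a|^2\le(1-u)t_a)\le\beta e^{-ud/2}$ for $u\ge0$. Together these imply
\[
\E\,\big||X-m_a|^2-t_a\big|=O(n/d).
\]
Put $\Delta_a=m_a-m_{a-1}$ and $Y=X-m_n$. Taking the difference for $a-1$ and $a$, we see that
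\[
|\Delta_a|^2+2\ip{X-m_a}{\Delta_a}-(t_{a-1}-t_a)
\]
has expected absolute value $O(n/d)$. Now take its conditional expectations with respect to $\mathcal P_a,\dots,\mathcal P_n$, and form successive differences. This gives the same bound for each of
\[
|\Delta_a|^2-(t_{a-1}-t_a),\qquad \ip{\Delta_a}{\Delta_b}\ \ (b\ne a),\qquad \ip Y{\Delta_a}.
\]

Call $a\in\{1,\dots,n\}$ \emph{regular} if
\[
\big||\Delta_a|^2-(t_{a-1}-t_a)\big|+\sum_{b\ne a}|\ip{\Delta_a}{\Delta_b}|\le\tfrac12(t_{a-1}-t_a).
\]
This depends only on the cell of $X$ in $\mathcal P_n$, and it fails with probability $O(n^3/d)=O(\epsilon)$. By Markov's inequality, with probability at least $1/2$ there are at least $n/2$ regular indices and
\begin{equation}\label{eq:thin}
\sum_a|\ip Y{\Delta_a}|\le Cn^2/d,\qquad |Y|^2\le t_n(1+Cn/d).
\end{equation}

Fix a cell of $\mathcal P_n$ with $n'\ge n/2$ regular indices. By Gershgorin's theorem, the Gram matrix of the regular $\Delta_a$ has all eigenvalues at least $1/(Cn)$. Let $G\sim N(0,t_nI/d)$. The $n'$ inner products of $G$ with these vectors have joint density at most $(C\sqrt{nd})^{n'}$. An $L_1$-ball of radius $Cn^2/d$ in $\R^{n'}$ has volume at most $(Cn/d)^{n'}$. So $G$, in place of $Y$, satisfies \eqref{eq:thin} with probability at most $(C\sqrt{n^3/d})^{n'}\le(C\sqrt\epsilon)^{n/2}$.

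By \eqref{eq:norm}, the density of $G$ is at least $e^{-Cn}2^{k_n}/V$ wherever \eqref{eq:thin} holds. Hence the part of our cell that satisfies \eqref{eq:thin} has volume at most $(C\sqrt\epsilon)^{n/2}e^{Cn}V2^{-k_n}$. Summing over the cells gives $\frac12\le(C\sqrt\epsilon)^{n/2}e^{Cn}$, which is false for small $\epsilon$. So $n>(\epsilon d)^{1/3}$, and the theorem follows.
\end{proof}

\subsection{Questions for further research}

Theorems~\ref{thm:round} and~\ref{thm:lower} leave a factor $\ln^3d$ in the exponent. Can it be removed? Does $\WD_2(d)/d^{d/2}$ converge, and if so, to what value? What is the order of $\WD_p(d)$ for $2<p<\infty$?

Two more questions matter for applications. Can the bounds of Theorem~\ref{thm:cube} be attained by volume-parametrized curves whose image is exactly the cube? And is there a curve with subexponential bounding-ball ratio for which two points can be compared in time polynomial in $d$ and in the number of input bits?

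\end{document}
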